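\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ob}{Ob}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Integrability of spin Calogero--Moser systems]{Integrability of generalised spin Calogero--Moser systems from locus equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

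\begin{document}

\begin{abstract}
Feigin, Vasilev, and Vrabec obtained rational and trigonometric spin Calogero--Moser systems from special representations of Cherednik algebras. We prove that local equations at the poles of an irreducible matrix potential suffice for complete integrability, in the elliptic case as well, and that in the rational case they are also necessary. This gives elliptic versions of those systems and proves the conjecture of Chalykh, Etingof, and Oblomkov on generalised Lam\'e operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calogero--Moser operators are Schr\"odinger operators whose potentials have double poles along hyperplanes. When these are the mirrors of a reflection group, integrability is explained by Dunkl operators, for elliptic potentials too \cite{Heckman,ChEll,EFMV}. The same holds for the spin versions, which act on functions with values in a representation of the group \cite{Ch,C24}.

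Integrability survives for some configurations without this symmetry \cite{CFV,SV,Feigin}. For integer multiplicities, a scalar rational or trigonometric operator is integrable whenever it satisfies the locus equations, which express triviality of the local monodromy \cite{CFV,C08}. Berest and Chalykh \cite{BC} extended the rational result by allowing arbitrary multiplicities on the mirrors of a symmetry group. Some necessary conditions were found by Taniguchi \cite{T1,T2}.

Less is known about elliptic potentials. Chalykh, Etingof, and Oblomkov \cite{CEO} conjectured that the locus equations imply algebraic integrability, and proved this for operators which already have a suitable complete family of integrals. Their theorem covers root systems, the known planar examples, and dimension one, where the result is due to Gesztesy and Weikard \cite{GW}. Khodarinova \cite{Kh} constructed integrals for the deformed system $A_n(m)$. We know of no proof of the conjecture in general.

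Matrix potentials with trivial monodromy were studied by Goncharenko and Veselov \cite{GV} and by Chalykh, Goncharenko, and Veselov \cite{CGV}. Many more matrix operators were found by Feigin, Vasilev, and Vrabec \cite{FVV}. Their main theorem gives commuting rational and trigonometric operators on an intersection of Coxeter mirrors, provided that the multiplicities make the corresponding ideal invariant under the Cherednik algebra. A scalar elliptic analogue by Feigin and Silantyev is announced there.

In this paper, we replace that hypothesis by equations for the Laurent coefficients of the potential at each singular hyperplane. We prove that they imply complete integrability for irreducible rational, trigonometric, and elliptic matrix potentials with arbitrary multiplicities (Theorem~\ref{main}). They are also necessary in the rational case, for configurations without collinear vectors, and for scalar operators without a one-dimensional summand. The operators on parabolic strata from \cite{FVV} satisfy the equations, and so do their elliptic versions. In type $A$, the mass ratio no longer has to be an integer. We also obtain the spin version of Taniguchi's family asked for in \cite{FVV}, and we prove the conjecture from \cite{CEO}. Unlike Dunkl operators, our method gives no formulas for the integrals.

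We first construct formal pseudo-differential integrals, whose poles turn out to be bounded in a suitable sense. Those of order at most $s$ in dimension $n$ depend on about $s^n$ parameters, whereas only $O(s^{n-1})$ linear conditions are needed to make them differential operators. The one-dimensional model is the classical argument that only finitely many Korteweg--de Vries flows can be independent on an elliptic locus (cf.\ \cite{AMM}). We use the standard dressing technique (see \cite{SW}), and the use of ad-nilpotency goes back to \cite{DG,C08,BC}.

Section~\ref{s:locus} introduces the equations and states the main theorem. Section~\ref{s:local} is a local study near one hyperplane, and Section~\ref{s:wave} constructs a global wave operator. Sufficiency of the equations is proved in Section~\ref{s:int}, together with the conjecture on Lam\'e operators, and necessity in Section~\ref{s:nec}. Section~\ref{s:ex} contains the applications to spin systems.

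\section{Matrix locus equations}\label{s:locus}

Let $V=\C^n$ carry the standard bilinear form, and let $U$ be a finite-dimensional complex vector space. Let $\Gamma$ be $\{0\}$, $\Z$, or $\Z+\tau\Z$. Accordingly, let $\wp(z)$ be $z^{-2}$, $\sum_{l\in\Z}(z+l)^{-2}$, or the Weierstrass function. These are the rational, trigonometric, and elliptic cases. We consider
\begin{equation}\label{L}
L=\Delta-u,\qquad u(x)=\sum_{\alpha\in\mathcal A}A_\alpha\,\wp\big((\alpha,x)+a_\alpha\big),
\end{equation}
where $\mathcal A$ is a finite list of non-isotropic vectors, $A_\alpha\in\End U$, and $a_\alpha\in\C$. In the rational case, $a_\alpha=0$ and collinear terms are merged. In the other two cases, $\mathcal A$ lies in the $\Z$-span of a basis of $V$. There the formula $k^2\wp(kz)=\sum_{\omega\in\Gamma/k\Gamma}\wp(z+\omega/k)$ lets us rewrite collinear terms with one vector and distinct shifts. Hence, in all cases,
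\begin{equation}\label{nopoles}
\text{a combination of the $\wp^{(j)}\big((\alpha,x)+a_\alpha\big)$ without poles is zero,}
\end{equation}
for each fixed $j$. We call $u$ \emph{irreducible} if its values have no common invariant subspace other than $0$ and $U$.

Let $\Sing$ be the union of the hyperplanes along which $u$ has a pole. As in \cite{CEO}, we assume that their normals span $V$. (If they span a non-degenerate subspace, the free motion in its orthogonal complement splits off.) Let $\Lambda$ be the group of periods of $u$. It contains $\Lambda_0=\{x\mid z_1,\dots,z_n\in\Gamma\}$, where the $z_i$ are the scalar products of $x$ with the chosen basis. An affine isometry preserving $\Sing$ permutes the finitely many unit normals. It also permutes the vertices of the arrangement, which are finite in number modulo $\Lambda_0$. So $\Lambda_0$ has finite index in the group of these isometries.

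We call $L$ \emph{completely integrable} if there are commuting differential operators $L_1=L,\dots,L_n$ with $\Lambda$-periodic meromorphic matrix coefficients whose principal symbols are algebraically independent scalar polynomials in the momentum $\xi$, independent of $x$ (cf.\ \cite{ES}).

For a singular hyperplane $H$ with unit normal $\nu$, write $x=x'+t\nu$ with $x'\in H$. Then
\[
u=Ct^{-2}+\sum_{j\ge0}u_j(x')t^j
\]
with a constant matrix $C=C_H$. Put $\ell_C=\partial_t^2-Ct^{-2}$. The \emph{locus equations} along $H$ are
\begin{equation}\label{locus}
(\ad\ell_C)^{j+1}\big(u_j(x')t^j\big)=0\qquad(j\ge0).
\end{equation}
The first two read $[C,u_0]=0$ and $[C,[C,u_1]]=2(Cu_1+u_1C)$. If $C$ is diagonalisable and $U_m=\ker(C-m(m+1))$, then by Lemma~\ref{adm} below they say that
\begin{equation}\label{rule}
u_jU_m\subset U_{m-j}+U_{m-j+2}+\dots+U_{m+j}\qquad(m\in\C).
\end{equation}
For integer $m$, conditions of this form describe trivial monodromy \cite{GV,CGV}. For scalar $C=m(m+1)$, they require $u_j=0$ for odd $j<2m$ if $m\in\Z_{\ge0}$, and for all odd $j$ if $m\notin\Z$. These are the conditions of \cite{CEO,BC}.

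\begin{theorem}\label{main}
\textup{(a)} If $u$ is irreducible and satisfies the locus equations along every singular hyperplane, then $L$ is completely integrable.

\textup{(b)} Conversely, if $L$ is completely integrable, then the locus equations hold along $H$ in each of the following cases.
\begin{enumerate}
\item[(i)] The sum of the terms of $u$ with $\alpha$ normal to $H$ satisfies them. This is automatic if there is only one such term, and hence in the rational case.
\item[(ii)] $\dim U=1$, and some singular hyperplane is neither parallel nor orthogonal to $H$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some restriction in (b) is needed, since every one-dimensional operator is integrable. For matrix potentials with collinear vectors, we do not know whether (i) can be weakened as in (ii). Irreducibility cannot be omitted from (a). Indeed, take the direct sum of two scalar rational $A_2$ operators with non-integer multiplicities, rotated relative to each other by a generic angle. It satisfies \eqref{locus}, but by \cite{T1} the scalar symbols of its integrals are invariant under an infinite group of rotations.
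\end{remark}

\section{Operators near a singular hyperplane}\label{s:local}

\subsection{Pseudo-differential operators}
Let $K=\C(\xi)$, and let $K_i\subset K$ consist of the homogeneous functions of degree $i$. For a ring $\mathcal S$ of functions of $x$ closed under differentiation, let $\cE(\mathcal S)$ be the algebra of formal series $T=\sum_{i\le r}T_i$, $T_i\in\End U\otimes\mathcal S\otimes K_i$, with the product
\[
ST=\sum_\beta\frac1{\beta!}\,\frac{\partial^\beta S}{\partial\xi^\beta}\,\frac{\partial^\beta T}{\partial x^\beta}.
\]
Differential operators are the series whose components are polynomial in $\xi$. We write $\partial_\xi=\sum\xi_l\,\partial/\partial x_l$ and $\xi_t=(\nu,\xi)$. Note that $\partial_\xi$ raises the order of any pole in $x$. In particular, $f$ is holomorphic in $x$ if $\partial_\xi f$ is.

In this section, coefficients are germs at a generic point of $H$ with poles only on $H$. We say \emph{regular} for holomorphic in $x$. The next lemma is a variant of \cite[Lemma~3.2]{CEO}.

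\begin{lemma}\label{reg}
Let $L'-\Delta$ and $L''-\Delta$ be regular of order at most $0$. Suppose that $E=L'\Phi-\Phi L''$ is regular in degrees greater than $d$. Then $\Phi$ is regular in degrees at least $d$, and $E_d-2\partial_\xi\Phi_{d-1}$ is regular.
\end{lemma}
\begin{proof}
The component $E_{i+1}$ is $2\partial_\xi\Phi_i$ plus an expression in the $\Phi_l$, $l>i$, with regular coefficients. Use descending induction on $i$.
\end{proof}

Define
\[
\Psi_C=\sum_{i\ge0}a_it^{-i}\xi_t^{-i},\qquad a_0=1,\quad a_{i+1}=\frac{i(i+1)-C}{2(i+1)}\,a_i,
\]
so that $\ell_C\Psi_C=\Psi_C\partial_t^2$. Given two pairs $(U,C)$ and $(U',C')$, we call a $\Hom(U,U')$-valued operator $S$ \emph{admissible} if $\Psi_{C'}^{-1}S\Psi_C$ is regular. Sums and compositions of admissible operators are admissible. Put $\ad(S)=\ell_{C'}S-S\ell_C$. An operator in $t$ alone with $\ad(S)=0$ is admissible by Lemma~\ref{reg}.

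\begin{lemma}\label{adm}
Let $A\in\Hom(U,U')$ and $j\ge0$. Then
\[
\Psi_{C'}^{-1}At^j\Psi_C=\sum_{i\ge0}b_it^{j-i}\xi_t^{-i},\qquad \ad^{j+1}(At^j)=\Pi_j(A)t^{-j-2},
\]
where $\Pi_j(A)=(-2)^{j+1}(j+1)!\,b_{j+1}$. The function $At^j$ is admissible if and only if $\Pi_j(A)=0$. If $Cv=m(m+1)v$, then
\begin{equation}\label{Pi}
\Pi_j(A)v=\prod_{i=0}^j\big((m+j-2i)(m+j-2i+1)-C'\big)Av.
\end{equation}
\end{lemma}
\begin{proof}
The expansion follows from homogeneity. Conjugation turns $\ad$ into the operator $(2\xi_t+\partial_t)\partial_t$ on symbols, whose $(j+1)$-th power kills the terms with $i\le j$. If $i>j$ is the least index with $b_i\ne0$, the result has order exactly $j+1-i$. It is conjugate to a differential operator, so $i=j+1$, and that operator is the stated function. To get \eqref{Pi}, apply it to $vt^{m+1}\in\ker\ell_C$.
\end{proof}

A holomorphic function $\sum v_j(x')t^j$ is admissible when all its terms are, since only the terms with $j<i$ produce poles in degree $-i$. Thus the locus equations imply that $\Psi_C^{-1}L\Psi_C$ is regular.

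\subsection{Integral hyperplanes and mirrors}
Let $B_j$ be the space of $A\in\End U$ such that $At^j$ is admissible from $(U,C)$ to itself. Then $B_iB_j\subset B_{i+j}$, the space $B_0$ is the centraliser of $C$, and $1\in B_2$ because $(\ad\ell_C)^3t^2=0$. Put $B_+=\bigcup B_{2j}$ and $B_-=\bigcup B_{2j+1}$.

We call $H$ \emph{full} if $B_++B_-=\End U$. In this case $B_+\cap B_-$ is a two-sided ideal of $\End U$, so there are two possibilities.
\begin{itemize}
\item $B_+=B_-=\End U$. We call $H$ \emph{integral} and put $P_H=1$. By \eqref{Pi}, this happens if $C$ is diagonalisable with eigenvalues $m(m+1)$, $m\in\Z$.
\item $\End U=B_+\oplus B_-$. We call $H$ a \emph{mirror}. Automorphisms of $\End U$ are inner, so $B_\pm=\{A\mid P_HAP_H=\pm A\}$ for an involution $P_H$, unique up to sign. It commutes with the centraliser of $C$.
\end{itemize}
For a mirror, the locus equations give $u(s_Hx)=P_Hu(x)P_H$, where $s_H$ is the orthogonal reflection in $H$. Let $G$ be the group of symmetries of $L$ generated by $\Lambda$, acting trivially on $U$, and by the pairs $(s_H,\pm P_H)$ for all mirrors. Note that $G/\Lambda$ is finite if the $P_H$ generate a finite group.

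\begin{lemma}\label{irr}
If $u$ is irreducible and satisfies the locus equations, then all singular hyperplanes are full and $G/\Lambda$ is finite.
\end{lemma}
\begin{proof}
The algebra $B_++B_-$ contains $C$ and all $u_j(x')$, hence all values of $u$. By Burnside's theorem, it is $\End U$. An element of $G$ acting trivially on $V$ is a scalar by Schur's lemma, and its determinant is $\pm1$. So there are finitely many such elements, while the image of $G$ among the isometries contains $\Lambda$ with finite index.
\end{proof}

\begin{lemma}\label{comp}
Let $H$ be full. There are a choice of the sign of $P_H$ and a number $m_H$, equal to $0$ if $H$ is integral, with the following property. If $C^\circ=m_H(m_H+P_H)$, then for all large even $N$ the function $t^N$ is admissible from $(U,C)$ to $(U,C^\circ)$ and in the opposite direction.
\end{lemma}
\begin{proof}
Choose the sign and $v\ne0$ so that $P_Hv=v$ and $Cv=m(m+1)v$. There is a non-zero covector $v^*$ with the same eigenvalues. Write $\C_m$ for the pair $(\C,m(m+1))$. The maps $v\colon\C_m\to(U,C)$ and $v^*\colon(U,C)\to\C_m$ are admissible. Composing them with the functions $At^j$, $A\in B_j$, we see that $wt^j$ is admissible for large $j$ whenever $w$ is a vector or a covector with $P_H$-eigenvalue $(-1)^j$.

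For a mirror, take $m_H=m$. Then $(U,C^\circ)$ is a sum of copies of $\C_m$ and $\C_{m-1}$, according to the eigenvalue of $P_H$. By \eqref{Pi}, the function $t$ is admissible between these two pairs in both directions, and the claim follows. For integral $H$, we have $1\in B_j$ for some odd $j$, so \eqref{Pi} gives $m\in\Z$. Then all large powers of $t$ are admissible between $\C_m$ and $\C_0$, and the claim follows again.
\end{proof}

\section{A formal wave operator}\label{s:wave}

Let $X=V/\Lambda$. We define a ring $\cP$ of rational functions on $X$ with poles in $\Sing$. In the elliptic case, it consists of all such functions. Otherwise, let $\delta$ be a reduced equation of $\Sing$ in $X$, which is a polynomial on $V$ or a Laurent polynomial on the torus $X$. Then $\cP$ consists of the fractions $F/\delta^N$ such that $\deg F\le N\deg\delta$ in the rational case, and such that the Newton polytope of $F$ lies in that of $\delta^N$ in the trigonometric case. The subspace $\cP_N$ of functions with poles of order at most $N$ is finite-dimensional, and $\cP_0=\C$.

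In the rational and trigonometric cases, put $\cR=\cP$. In the elliptic case, let $\tau_i$ be the shift $z_i\mapsto z_i+\tau$, and let $J$ be the ideal generated by all $\tau_i-1$. Let $\cR$ be the ring of meromorphic functions on the torus $V/\Z^n$ which have poles in $\Sing$ and are killed by a power of $J$. The holomorphic functions on this torus decompose as
\begin{equation}\label{dec}
\C\oplus O_1\oplus\dots\oplus O_n,
\end{equation}
where $O_i$ consists of the Fourier series whose exponents $\mu$ satisfy $\mu_1=\dots=\mu_{i-1}=0\ne\mu_i$. The operator $\tau_i-1$ is invertible on $O_i$.

In all cases, the holomorphic elements of $\cR$ are therefore constant. Also, $\cR$ has countable dimension, since bounding the pole order and the power of $J$ leaves a finite-dimensional space.

\begin{lemma}\label{prim}
Let $f\in\cR\otimes K_i$. Suppose that, near a generic point of each singular hyperplane, $f$ is the sum of a regular function and $\partial_\xi$ of a meromorphic one. In the rational case, suppose also that $f$ is homogeneous in $x$ of degree at most $-2$. Then $f=\partial_\xi F+h$ with $F\in\cR\otimes K_{i-1}$ and $h\in K_i$. In the rational case, $F$ is homogeneous and $h=0$.
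\end{lemma}
\begin{proof}
It suffices to find $F\in\cR$ and $h\in\C$ for almost every fixed $\xi$. Indeed, one finite-dimensional subspace of $\cR$ then serves for a Zariski dense set of $\xi$, and we can solve a linear system over $K$.

Fix a generic $\xi$. Near any point of $V$, integrate $f$ along small discs parallel to $\xi$, starting from a boundary point away from $\Sing$. The residues vanish on generic discs, so we get a single-valued primitive with poles of bounded order on $\Sing$. In the rational case, take the homogeneous component of the right degree of the primitive near $0$.

In the other cases, the local primitives differ by holomorphic functions. Solving the additive Cousin problem on the torus $X$ or $V/\Z^n$, we get a meromorphic $F$ with poles in $\Sing$ such that $h=f-\partial_\xi F$ is holomorphic.

In the trigonometric case, for almost every $\xi$ the numbers $|(\mu,\xi)|^{-1}$, $\mu\ne0$, grow at most polynomially. So we can integrate the non-constant Fourier terms of $h$ and assume that $h$ is constant. For a generic real covector $\rho$, consider the region where the $\rho$-leading monomial of each binomial factor of $\delta$ dominates. There the exponents of $f$ satisfy $\rho(\mu)\le0$, and hence so do those of $F$. As $\rho$ varies, this confines the exponents of the entire function $\delta^NF$, for large $N$, to the Newton polytope of $\delta^N$. Thus $F\in\cP$.

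In the elliptic case, let $J^kf=0$. Then $J^kF$ consists of holomorphic functions. Let $g_i$ be the $O_i$-component of $(\tau_i-1)^kF$. Replacing $F$ by $F-\sum_i(\tau_i-1)^{-k}g_i$, we may assume that all $g_i=0$. For $a\in J^k$, the function $(\tau_i-1)^kaF$ then has zero $O_i$-component, and so does $aF$. By \eqref{dec}, $aF$ is constant. Hence $F\in\cR$, and $h\in\cR$ is constant.
\end{proof}

\begin{prop}\label{wave}
Let $u$ satisfy the locus equations. There are $\Psi=1+\Psi_{-1}+\dots\in\cE(\cR)$ and an operator $L_0$ with constant coefficients such that $L\Psi=\Psi L_0$ and $L_0-\Delta$ has order at most $0$. Any $S\in\cE(\cR)$ commuting with $L_0$ has constant coefficients.
\end{prop}
\begin{proof}
Start with $\Psi=1$ and $L_0=\Delta$. Suppose that $L\Psi-\Psi L_0$ has order at most $-k$, and let $f$ be its component of degree $-k$. Near a singular hyperplane, apply Lemma~\ref{reg} to $L'=\Psi_C^{-1}L\Psi_C$, $L''=L_0$, and $\Phi=\Psi_C^{-1}\Psi$. It shows that $f-2\partial_\xi\Phi_{-k-1}$ is regular. In the rational case, $f$ is homogeneous of degree $-k-2$ by induction. Lemma~\ref{prim} gives $f=\partial_\xi F+h$. Adding $-F/2$ to $\Psi$ and $h$ to $L_0$ lowers the order of the error.

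If $S$ commutes with $L_0$, then by Lemma~\ref{reg} it is regular along every singular hyperplane. So its coefficients are constant.
\end{proof}

In the elliptic case, it follows that the operators $\mu_i=\Psi^{-1}\tau_i(\Psi)$ have constant coefficients. Moreover, $\Psi A\Psi^{-1}$ is $\Lambda_0$-periodic for any constant coefficient operator $A$ commuting with all $\mu_i$. In the other cases, we put $\tau_i=\mu_i=1$.

\section{Complete integrability}\label{s:int}

Let $\cI$ be the algebra of differential operators with coefficients in $\End U\otimes\cP$ which commute with $L$. Let $\overline G$ be the finite group of linear parts of the isometries in $G$. Let $Q\subset\C[\xi]^{\overline G}$ be the graded algebra spanned by the scalar polynomials which are principal symbols of $G$-invariant central elements of $\cI$. By Lemma~\ref{irr}, the following result implies Theorem~\ref{main}(a).

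\begin{theorem}\label{count}
Suppose that $u$ satisfies the locus equations, all singular hyperplanes are full, and $G/\Lambda$ is finite. Then
\begin{equation}\label{codim}
\dim\C[\xi]^{\overline G}_{\le s}-\dim Q_{\le s}=O(s^{n-1})\qquad(s\to\infty).
\end{equation}
The field of fractions of $Q$ is $\C(\xi)^{\overline G}$, and $L$ is completely integrable.
\end{theorem}

We keep these hypotheses throughout the section.

\subsection{Operators with bounded poles}
An element of $G$ preserving $H$ commutes with $C_H$, hence with $P_H$. So we can make the choices in Lemma~\ref{comp} equivariantly under $G$, with one even $N>0$ for all $H$. We introduce three spaces of $G$-invariant elements of $\cE(\cP)$:
\begin{itemize}
\item $\cZ$ consists of those which commute with $\cI$;
\item $\widehat\cF$ consists of those $T$ for which, along every $H$, the operator $t^NTt^N$ is admissible from $(U,C^\circ)$ to itself;
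\item $\cF$ consists of the differential operators in $\widehat\cF$.
\end{itemize}
If $T\in\widehat\cF$ has order at most $r$, then $T=t^{-N}\Psi_{C^\circ}T'\Psi_{C^\circ}^{-1}t^{-N}$ with $T'$ regular, and therefore
\begin{equation}\label{bound}
T_{r-j}\in\End U\otimes\cP_{2N+j}\otimes K_{r-j}\qquad(j\ge0).
\end{equation}
If $M\in\cE(\cR)$ is $\Lambda_0$-periodic and commutes with $\cI$, then its average over the cosets $G/\Lambda_0$ lies in $\cZ$, because $G$ preserves $\cI$.

\begin{lemma}\label{Z}
We have $\cZ\subset\widehat\cF$. Every homogeneous $p\in\C[\xi]^{\overline G}$ is the principal symbol of an element of $\cZ$.
\end{lemma}
\begin{proof}
If $M\in\cZ$, then $\Psi_C^{-1}M\Psi_C$ commutes with the regular operator $\Psi_C^{-1}L\Psi_C$, so it is regular by Lemma~\ref{reg}. Lemma~\ref{comp} gives $M\in\widehat\cF$. By Proposition~\ref{wave}, $\Psi^{-1}\cI\Psi$ consists of constant coefficient operators. Hence $\Psi p\Psi^{-1}$ is $\Lambda_0$-periodic and commutes with $\cI$, and we take its average.
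\end{proof}

Put $\Sigma_r=(\End U\otimes\cP_{2N}\otimes\C[\xi]_r)^G$, which is zero for $r<0$.

\begin{lemma}\label{lift}
Every non-zero $\sigma\in\Sigma_r$ is the principal symbol of an element of $\cF$.
\end{lemma}
\begin{proof}
Let $Y_k=U\otimes(V^*)^{\otimes k}$. For a mirror $H$, let $P_{H,k}$ be the action of $(s_H,P_H)$ on $Y_k$; for integral $H$, put $P_{H,k}=1$. Suppose we have $1$-forms $\omega_H$, permuted by $G$, such that $\omega_H$ has poles only on $H$ and $\omega_H-dt/t$ is holomorphic there. Define the equivariant operators
\[
\nabla^{(k)}=d+\sum_H(m_HP_{H,k}-N)\,\omega_H
\]
from $Y_k$-valued to $Y_{k+1}$-valued functions. Regard $\sigma$ as a function with values in $\Hom(Y_r,U)$. Then $D=\sigma\nabla^{(r-1)}\cdots\nabla^{(0)}$ is $G$-invariant and has principal symbol $\sigma$.

Along $H$, equip $Y_k$ with the matrix $m_H(m_H+P_{H,k})$. The operator $t^NDt^N$ is the product of the holomorphic function $t^{2N}\sigma$ and the operators
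\[
t^{-N}\nabla^{(k)}t^N=d+m_HP_{H,k}\,dt/t+(\text{a holomorphic function}).
\]
For integral $H$, all of these are regular. For a mirror, the holomorphic functions here are $s_H$-equivariant, hence admissible by \eqref{Pi}. The tangential derivatives are admissible. So is the normal component, since $s_H$ changes the sign of $dt$ and, for $P^2=1$,
\[
\ell_{m(m-P)}(\partial_t+mP/t)=(\partial_t+mP/t)\,\ell_{m(m+P)}.
\]
Thus $t^NDt^N$ is admissible.

In the rational case, take $\omega_H=dt/t$. In the trigonometric case, let $H$ run over the $\Lambda$-orbits of hyperplanes. Each orbit has the form $\{z\in\Z\}$ for an affine function $z$, and we take $\omega_H=d\log\sin(\boldsymbol\pi z)$. In both cases, $D$ has coefficients in $\cP$, so $D\in\cF$.

In the elliptic case, the construction works near any point $x_0$, using the stabiliser of $x_0$ and the forms $dt/t$ for $H\ni x_0$. Let $\mathcal G_r$ be the sheaf on $X/G$ of invariant meromorphic differential operators of order at most $r$ which have poles in $\Sing$ and satisfy the admissibility condition defining $\widehat\cF$. We have shown that $\mathcal G_r/\mathcal G_{r-1}$ is the invariant direct image of $\mathcal O_X(2N\Sing)\otimes\End U\otimes\C[\xi]_r$. The divisor $\Sing$ on the abelian variety $X$ has finite stabiliser. So it is ample, and $H^1(X,\mathcal O_X(2N\Sing))=0$ \cite[\S\S6,\,16]{Mumford}. By induction, $H^1(\mathcal G_r)=0$ for all $r$. Hence $\sigma$ lifts to a global section of $\mathcal G_r$.
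\end{proof}

\subsection{Denominators in the momentum}

\begin{lemma}\label{den}
There is a non-zero homogeneous $q\in\C[\xi]^{\overline G}$ with the following property. Let $r\in\Z$, and let $T\in\widehat\cF$ have order at most $r$. Suppose that $[D,T]$ is a differential operator for all $D\in\cI$. Then there is $M\in\cZ$ of order at most $r$ such that $q(T_r-M_r)$ is polynomial in $\xi$.
\end{lemma}
\begin{proof}
Call an operator $E$ depending on $(T,r)$ \emph{controlled} if there are an integer $e$ and non-zero homogeneous polynomials $q_j$, all independent of $(T,r)$, such that $E$ has order at most $r+e$ and each $q_jE_{r+j}$ is polynomial in $\xi$. This property is preserved by sums, by translations and evaluation in $x$, and by multiplication by a fixed operator on either side.

The scalar constant coefficient operators form a field $\widehat K$, with a discrete valuation given by the order. Choose $D_1=L,\dots,D_l\in\cI$ so that the operators $A_i=\Psi^{-1}D_i\Psi$ span $\Psi^{-1}\cI\Psi$ over $\widehat K$. Put $S=\Psi^{-1}T\Psi$. By hypothesis, all $[A_i,S]$ are controlled. By \eqref{bound}, the coefficients of $S_{r-j}$ lie in a finite-dimensional subspace of $\cR$ depending only on $j$.

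Fix $x_*\notin\Sing$ and write $S=S'+S''$, where $S'=S(x_*,\xi)$. Since $[L_0,S']$ has constant coefficients, $[L_0,S'']-[L_0,S''](x_*,\xi)$ is controlled. Its component of degree $i+1$ is
\[
2\partial_\xi S''_i-2(\partial_\xi S''_i)(x_*,\xi)
\]
plus terms built from $L_0$ and the higher components of $S''$. The $K$-linear map $f\mapsto\partial_\xi f-(\partial_\xi f)(x_*,\xi)$ is injective on the elements of $\cR\otimes K$ vanishing at $x_*$, because a function in its kernel has no poles. On each of our finite-dimensional spaces, it thus has a fixed left inverse over $K$. By descending induction on the components, $S''$ is controlled.

It follows that each $[A_i,S']$ is controlled. Periodicity of $T$ gives $\mu_i\tau_i(S)=S\mu_i$, so $[\mu_i,S']=S''\mu_i-\mu_i\tau_i(S'')$ is controlled too. Let $\phi$ be the $\widehat K$-linear map sending $A\in\End U\otimes\widehat K$ to the collection of all $[A_i,A]$ and $[\mu_i,A]$. The elements of order at most $0$ in $\ker\phi$ form a saturated submodule over the valuation ring. Hence there is a projection $\rho$ onto $\ker\phi$ which does not raise the order. As $1-\rho$ factors through $\phi$, the operator $S'-\rho(S')$ is controlled.

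Thus $M=\Psi\rho(S')\Psi^{-1}$ has order at most $r$, is $\Lambda_0$-periodic, and commutes with $\cI$, and $T-M$ is controlled. So $T_r-M_r$ has a fixed denominator. Take $q$ to be the product of its $\overline G$-images, and replace $M$ by its average.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $\gr_r$ denote the space of degree $r$ components of the operators of order at most $r$, and put
\[
\Ob_r=\gr_r(\cZ+\cF)\big/(\gr_r\cZ+\Sigma_r).
\]
Lemma~\ref{den} applies to every element of $\cZ+\cF\subset\widehat\cF$. Together with \eqref{bound}, it shows that $\Ob_r$ is a subquotient of $q^{-1}\Sigma_{r+d}/\Sigma_r$, where $d=\deg q$. The latter space embeds in $\End U\otimes\cP_{2N}\otimes(\C[\xi]/(q))_{r+d}$. Hence $\Ob_r=0$ for $r<-d$, and
\begin{equation}\label{ob}
\sum_{r<s}\dim\Ob_r=O(s^{n-1}).
\end{equation}

Let $p_1,\dots,p_l\in\C[\xi]^{\overline G}_{\le s}$ be homogeneous, linearly independent modulo $Q$, and listed by increasing degree. We claim that $l$ is at most the sum in \eqref{ob}, which gives \eqref{codim}. By Lemmas~\ref{Z} and~\ref{lift}, there are pairs $(M_i,D_i)\in\cZ\times\cF$ whose two members have principal symbol $p_i$. We modify this list for $r=s-1,s-2,\dots$ in turn.

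At the start of step $r$, all $M_i-D_i$ have order at most $r$. If $\deg p_i\le r$, the order is already smaller. Go through the other pairs in order, and consider the class of $(M_i-D_i)_r$ in $\Ob_r$. If it is independent of the classes of the pairs already removed at this step, remove the pair. Otherwise, subtract a linear combination of those pairs to make the class zero. Then correct $M_i$ and $D_i$ by elements of $\cZ$ and $\cF$ of order at most $r$, so that $M_i-D_i$ has order less than $r$.

At most $\dim\Ob_r$ pairs are removed at step $r$. A surviving $p_i$ changes only by a combination of removed symbols of the same degree, so the surviving symbols stay independent modulo $Q$. For $r<-d$, no pair is removed, the $D_i$ do not change, and the corrections of $M_i$ converge in $\cZ$. If a pair survived, we would get $M_i=D_i\in\cZ\cap\cF$. This is a $G$-invariant central element of $\cI$, so $p_i\in Q$, a contradiction. The claim follows.

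Now let $f\in\C[\xi]^{\overline G}$ be non-zero of degree $e$. By \eqref{codim}, the subspaces $fQ_{\le s}$ and $Q_{\le s+e}$ of $\C[\xi]^{\overline G}_{\le s+e}$ have codimension $O(s^{n-1})$, so they intersect for large $s$. Hence $f$ is a ratio of elements of $Q$. In particular, $(\xi,\xi)$ extends to $n$ algebraically independent homogeneous elements of $Q$. The corresponding central elements of $\cI$ are the required integrals.
\end{proof}

\subsection{Generalised Lam\'e operators}
In \cite{CEO}, this name is given to the scalar elliptic operators \eqref{L} which satisfy the locus equations and have $C_H=m(m+1)$, $m\in\Z_{>0}$, for every $H$.

Let $F$ be the field of rational functions on $X$ and $\mathcal D=F[\partial_1,\dots,\partial_n]$. For a commutative domain $\mathcal C\subset\mathcal D$, left and right multiplication make $\mathcal D$ a module over $F\otimes\mathcal C$. The operator $L$ is \emph{algebraically integrable} if it lies in a finitely generated $\mathcal C$ of dimension $n$ for which this module has generic rank one \cite[\S\S1.2,\,2.4]{BEG}. The following statement is the conjecture of \cite{CEO}.

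\begin{theorem}\label{lame}
Every generalised Lam\'e operator is algebraically integrable.
\end{theorem}
\begin{proof}
All singular hyperplanes are integral, so $\overline G$ is trivial. Let $\mathcal C'$ be the centre of $\cI$. Its principal symbols are killed by $\partial_\xi$, so they do not depend on $x$. Hence $F\otimes\mathcal C'\to\mathcal D$ is injective. By \eqref{codim}, the spaces $F\partial_i\mathcal C'_{\le s}$ and $F\mathcal C'_{\le s+1}$ have codimension $O(s^{n-1})$ over $F$ in $\mathcal D_{\le s+1}$. For each $i$, there is therefore a relation
\[
\sum_kf_k\partial_ic_k=\sum_kg_kc_k'\ne0,\qquad f_k,g_k\in F,\quad c_k,c_k'\in\mathcal C'.
\]
Let $\mathcal C$ be generated by $L_1,\dots,L_n$ and the finitely many $c_k,c_k'$ in these relations. It has dimension $n$. Localise $\mathcal D$ at the non-zero elements of $F\otimes\mathcal C$. By injectivity, $1$ is non-zero in the result. By the relations, each $\partial_i$ is a multiple of $1$. So the line spanned by $1$ is stable under left multiplication by all $\partial_i$, and it is the whole localised module.
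\end{proof}

\section{Necessity of the locus equations}\label{s:nec}

The idea is that the formal monodromy around $H$ must commute with all integrals.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
A single term normal to $H$ contributes multiples of $Ct^j$ with even $j$, which are admissible. This proves the second sentence of (i).

Write $L_i=p_i+L_{i,1}+L_{i,2}+\cdots$ in decreasing degrees. From $[L,L_i]=0$ we get $\partial_\xi L_{i,1}=0$, so $L_{i,1}$ is entire in $x$. Suppose that \eqref{locus} fails along $H$, first for the index $j=k-1$. By Lemma~\ref{adm}, the operator $\Psi_C^{-1}L\Psi_C$ is regular in degrees greater than $-k$. In degree $-k$, it has polar part $-b(x')t^{-1}\xi_t^{-k}$, where $b\ne0$ is a constant multiple of $\Pi_j(u_j)$.

Consider symbols which are polynomials in $\log t$ over formal Laurent series in $t$, with coefficients meromorphic on $H$ and polynomial in $\xi$ and $\xi_t^{-1}$. Solving term by term in $t$, we see that $\partial_\xi$ is surjective on such symbols and on power series, and that its kernel consists of power series. So there is $\Phi=1+\Phi_{-1}+\cdots$ with
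\[
(\Psi_C^{-1}L\Psi_C)\Phi=\Phi\Delta.
\]
Here $\Phi_{-1},\dots,\Phi_{-k}$ are power series, and $\Phi_{-k-1}$ is $\theta\log t$ plus a power series, where $\theta$ is the power series with
\[
\partial_\xi\theta=0,\qquad\theta|_{t=0}=\tfrac12\,b\,\xi_t^{-k-1}.
\]
Put $\widetilde\Phi=\Psi_C\Phi$ and $\Theta=(\partial\widetilde\Phi/\partial\log t)\,\widetilde\Phi^{-1}=\theta+\theta_1+\theta_2+\cdots$. The operator $\widetilde\Phi^{-1}L_i\widetilde\Phi$ commutes with $\Delta$, so its components are power series. Differentiating it with respect to $\log t$ gives $[L_i,\Theta]=0$. The leading term of this equation is
\begin{equation}\label{theta}
(\nabla p_i,\partial_x)\theta=[\theta,L_{i,1}],
\end{equation}
where $\nabla$ is the gradient in $\xi$. For generic $\xi$, the vectors $\nabla p_i$ form a basis of $V$. Setting $t=0$, we find that each first derivative of $b$ along $H$ is the commutator of $b$ with an entire function. Hence $b$ has no poles on $H$.

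In case (i), the terms normal to $H$ contribute nothing to $\Pi_j(u_j)$. The others contribute a combination of the non-constant functions $\wp^{(j)}((\alpha,x')+a_\alpha)$. By \eqref{nopoles}, applied on $H$, we get $b=0$, a contradiction.

In case (ii), we may assume that we are not in the rational case. A periodic function killed by $\partial_\xi$ is entire, and its Fourier expansion shows that it is constant in $x$. This applies to $L_{i,1}$. By \eqref{theta} and the next term of $[L_i,\Theta]=0$, both $\theta$ and $\theta_1$ are constant in $x$ as well. Write $u=\sum_\beta u^\beta((\beta,x))$ with pairwise non-collinear $\beta$. The equation $[L,L_i]=0$ gives $2\partial_\xi L_{i,2}=-(\nabla p_i,\partial_x)u$, so
\[
L_{i,2}=-\frac12\sum_\beta\frac{(\beta,\nabla p_i)}{(\beta,\xi)}\,u^\beta+(\text{a function of }\xi).
\]
The third term of $[L_i,\Theta]=0$ is $(\nabla p_i,\partial_x)\theta_2=(\nabla\theta,\partial_x)L_{i,2}$. It holds for all $i$, so
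\[
\partial_t\theta_2=-\frac12\,\frac{d\theta}{d\xi_t}\sum_\beta\frac{(\beta,\nu)^2}{(\beta,\xi)}\,(u^\beta)'.
\]
Compare the coefficients of $t^0$. On the left, only powers of $\xi_t$ occur as denominators. On the right, the hyperplane in (ii) gives a pole along $(\beta,\xi)=0$ with $\beta$ not collinear to $\nu$. This is a contradiction.
\end{proof}

\section{Generalised spin Calogero--Moser systems}\label{s:ex}

\subsection{Restricted operators}
Let $R\subset\widetilde V$ be a reduced root system, crystallographic unless we are in the rational case. Let $W$ be its reflection group and $c\colon R\to\C$ an invariant function. Let $\cU$ be a finite-dimensional $W$-module, on which the reflection $s_\gamma$ acts by $P_\gamma$. Take a standard parabolic subgroup $W_0$, with roots $R_0$ and fixed space $\pi$, and put $U=\cU^{W_0}$. The ideal of the stratum $W\pi$ is invariant under the rational Cherednik algebra exactly when \cite{Feigin}
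\begin{equation}\label{inv}
\sum_{\gamma\in R_0}c_\gamma\frac{(\gamma,v)(\gamma,w)}{(\gamma,\gamma)}=(v,w)\qquad(v,w\in\pi^\perp).
\end{equation}
Assume this. Put $g_\gamma=c_\gamma(c_\gamma+P_\gamma)(\gamma,\gamma)$, and define an operator on $U$-valued functions on $\pi$ by
\begin{equation}\label{Lpi}
L_\pi=\Delta_\pi-\sum_{\gamma\in R_+\setminus R_0}g_\gamma\,\wp((\gamma,x)).
\end{equation}
It has the form \eqref{L} once we collect the roots with the same projection $\widehat\gamma$ onto $\pi$.

Let us recall the rational result \cite[Lemma~3.1, Theorem~3.2]{FVV}. The Dunkl operators $\nabla_i$ act on $\cU$-valued germs on $W\pi$ at the orbit of a generic point of $\pi$. The diagonal $W$-invariants are identified with $U$-valued germs on $\pi$. On them, $\sum\nabla_i^2$ acts by
\[
H_2=\Delta_\pi-\sum_{\gamma\in R_+\setminus R_0}\Big(\frac{2c_\gamma}{(\gamma,x)}\partial_{\widehat\gamma}-\frac{c_\gamma(\gamma,\gamma)}{(\gamma,x)^2}(1-P_\gamma)\Big).
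\]

In the rational case, we have
\begin{equation}\label{gauge}
f^{-1}H_2f=L_\pi,\qquad f=\prod_{\gamma\in R_+\setminus R_0}(\gamma,x)^{c_\gamma}.
\end{equation}
To see this, let $\mathcal L_R$ be the operator $H_2$ for trivial $W_0$. Its conjugate by $\prod_{\gamma\in R_+}(\gamma,x)^{c_\gamma}$ is well known to be $\Delta-\sum_{\gamma\in R_+}g_\gamma(\gamma,x)^{-2}$. Hence
\[
f^{-1}\mathcal L_Rf=\mathcal L_{R_0}-\sum_{\gamma\in R_+\setminus R_0}g_\gamma(\gamma,x)^{-2}.
\]
The function $f$ is $W_0$-invariant near a generic point of $\pi$, and $\mathcal L_{R_0}$ restricts to $\Delta_\pi$ by the recalled result for $R_0$. This proves \eqref{gauge}. The trigonometric operators of \cite{FVV} on linear strata agree with \eqref{Lpi} in the same way, up to rescaling and an additive constant.

\begin{theorem}\label{restr}
Under condition \eqref{inv}, the operator $L_\pi$ satisfies the hypotheses of Theorem~\ref{count} in the rational, trigonometric, and elliptic cases. In particular, it is completely integrable.
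\end{theorem}
\begin{proof}
The normals are real, so any free motion splits off. Let $x_0$ be a generic point of a singular hyperplane $H\subset\pi$. The roots with $(\gamma,x_0)\in\Gamma$ form a root system $R_1$ spanning $V_1=\pi^\perp\oplus\C\nu$. The stabiliser of $\nu$ in its reflection group $W_1$ is $W_0$.

Let $F\colon V_1\to\End\cU$ be a $W_1$-equivariant homogeneous polynomial of degree $j$. We claim that $F(\nu)|_U\in B_j$. The rational Dunkl operators of $R_1$ commute and satisfy $[\sum\nabla_i^2,y_l]=2\nabla_l$ for orthonormal coordinates $y_l$ on $V_1$. So $(\ad\sum\nabla_i^2)^{j+1}F=0$. Both $\sum\nabla_i^2$ and $F$ act on the diagonal invariants for the stratum $W_1\C\nu$. After the gauge transformation \eqref{gauge} for $R_1$, they act as $\ell_{C_H}$ and $F(\nu)t^j$. This proves the claim.

The function
\[
\sum_{\gamma\in R_+}g_\gamma\wp((\gamma,x_0+y))-\sum_{\gamma\in R_+\cap R_1}g_\gamma(\gamma,y)^{-2}
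\]
of $y\in V_1$ is holomorphic near $0$. It is $W_1$-equivariant, since $(\gamma,wx_0-x_0)\in\Gamma$ for $w\in W_1$. For $y=t\nu$, it acts on $U$ as $u-C_Ht^{-2}$ plus a scalar constant. The claim, applied to its Taylor components, gives the locus equations.

Any $A\in\End U$ extends to a $W_0$-invariant element of $\End\cU$. By interpolation on the orbit $W_1\nu$ and averaging, this is the value at $\nu$ of an equivariant polynomial. So $A\in B_++B_-$, and $H$ is full. If $-\nu\notin W_1\nu$, we can also prescribe either value $\pm A$ at $-\nu$, so $H$ is integral. If $w\nu=-\nu$ with $w\in W_1$, then $w$ normalises $W_0$ and $wF(\nu)w^{-1}=(-1)^jF(\nu)$. So $P_H=\pm w|_U$ if $H$ is a mirror. Thus the $P_H$ generate a finite group.
\end{proof}

\begin{remark}
For $\cU=\widetilde V$, the rational operators above give those of \cite{CGV} with the sign of the reflections reversed, and \cite[Section~3.3.1]{FVV} asks whether restriction can produce the original sign. It can: take $\cU=\bigwedge^{n-1}\widetilde V$, where $n=\dim\pi$, so that $U=\bigwedge^{n-1}\pi$. Here $(\gamma,\gamma)(P_\gamma-1)=-2\gamma\wedge\iota_\gamma$. A $W_0$-invariant combination of roots equals its projection onto $\pi$. So the matrices $\widehat P_{\widehat\gamma}$ of \cite{FVV} act on $U$ as the reflections in $\widehat\gamma$ do. Under $U\cong\pi\otimes\det$, these are the negatives of the reflections of $\pi$.
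\end{remark}

\subsection{$A$-series with an arbitrary mass ratio}
Take $n_1\ge1$ particles of mass $k_i=k$ and $n_2\ge1$ particles of mass $k_i=1$. Let $gl_{r+1}$ act by $E^{ab}=z_a\,\partial/\partial z_b$ on $S_k=z_0^k\,\C[z_1/z_0,\dots,z_r/z_0]$ and on the space $\C^{r+1}$ of linear forms. Let $U$ be the part of $S_k^{\otimes n_1}\otimes(\C^{r+1})^{\otimes n_2}$ of a fixed total degree $d$ in $z_1,\dots,z_r$. In the monomial basis, the matrices $\widetilde P_{ij}=\sum_{a,b}E_i^{ab}E_j^{ba}$ are polynomial in $k$.

\begin{prop}
For all $k\in\C$ with $k\ne0,-1$ and $kn_1+n_2\ne0$, the operator
\[
L=\sum_i\frac1{k_i}\partial_{x_i}^2-\frac2k\sum_{i<j}\Big(\frac{k_ik_j}k+\widetilde P_{ij}\Big)\wp(x_i-x_j)
\]
is completely integrable in the rational, trigonometric, and elliptic cases.
\end{prop}
\begin{proof}
The centre of mass splits off. For large integers $k$, this is the operator \eqref{Lpi} of type $A$ with $c=1/k$ and $W_0$ a product of $n_1$ symmetric groups on $k$ letters. Here $\cU$ is the degree $d$ part of $(\C^{r+1})^{\otimes(kn_1+n_2)}$. Each locus equation is rational in $k$, so by Theorem~\ref{restr} it holds for all allowed $k$.

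For two different masses, $C=2(1+\widetilde P_{ij})/(k+1)$ and $C(C-2)=0$, so the hyperplane is integral. For two equal masses, let $P$ be the flip of the two tensor factors. If both masses are $1$, then $C=c(c+P)$. If both are a large integer $k$, then $C=(k-l)(k-l+1)$ and $P=(-1)^l$ on the component of highest weight $(2k-l,l)$, where $0\le l\le d$. In either situation, \eqref{Pi} gives $\Pi_j(A)=0$ for $j\ge d$ whenever $PAP=(-1)^jA$. These identities also extend to all $k$. So the hyperplane is full, with $P_H=\pm P$ if it is a mirror. Now apply Theorem~\ref{count}.
\end{proof}

\subsection{A spin version of Taniguchi's operator}
Let $U=V=\C^2$ and $a^2\ne0,-1$. Put
\begin{gather*}
\beta_1=2ae_1,\quad\beta_2=-2e_2,\quad\beta_3=ae_1-e_2,\quad\beta_4=ae_1+e_2,\\
c_1=\frac{3-a^2}{4a^2},\quad c_2=\frac{3a^2-1}4,\quad c_3=c_4=2,
\end{gather*}
and let $P_i$ be the orthogonal reflection in $\beta_i$. Replacing each $P_i$ below by $1$ gives the operator of \cite{T2}. The existence of a spin version for all $a$ is raised in \cite[Section~4.2]{FVV}.

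\begin{prop}
The operator $L=\Delta-\sum_{i=1}^4c_i(c_i+P_i)(\beta_i,\beta_i)\,\wp((\beta_i,x))$ is completely integrable in the rational, trigonometric, and elliptic cases.
\end{prop}
\begin{proof}
At least one of $c_1,c_2$ is non-zero, and $P_4$ preserves neither coordinate axis, so the potential is irreducible. For $i=1,2$, it is equivariant under the reflections in the lines $(\beta_i,x)\in\Gamma$. There $C=c_i(c_i+P_i)$, so \eqref{rule} holds.

By symmetry and periodicity, it remains to treat the line $(\beta_4,x)=0$. It is spanned by $w=(1/(2a),-1/2)$, and $(\beta_i,w)=1$ for $i\le3$. We have $U_2=\C w$ and $U_1=\C\beta_4$. In the basis $w,\beta_4$, condition \eqref{rule} says that $u_0$ and $u_2$ are diagonal, $u_1$ is off-diagonal, and the $(w,w)$-entry of $u_3$ vanishes.

The fourth term of the potential satisfies these conditions. The matrix of the $i$-th term is $A_i=c_i\big(3(1+a^2)-2\beta_i\otimes\beta_i\big)$. The first three terms contribute to $u_j$ a multiple of $\sum_{i\le3}\lambda_i^jA_i$, where $\lambda_i=(\beta_i,\beta_4)$ equals $2a^2$, $-2$, and $a^2-1$, respectively. Put $\sigma_j=\sum_{i\le3}c_i\lambda_i^j$. The off-diagonal entries of this matrix are multiples of $\sigma_{j+1}$, the $(w,w)$-entry is a multiple of $\sigma_j$, and the remaining entry is a combination of $\sigma_j$ and $\sigma_{j+2}$. Finally,
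\begin{align*}
\sigma_1&=\tfrac12(3-a^2)-\tfrac12(3a^2-1)+2(a^2-1)=0,\\
\sigma_3&=2a^4(3-a^2)-2(3a^2-1)+2(a^2-1)^3=0.
\end{align*}
So the locus equations hold, and Theorem~\ref{main}(a) applies.
\end{proof}

\end{document}
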